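\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd,hyperref}

\newcommand{\Ot}{\mathcal{O}^{\mathrm{top}}}
\newcommand{\OG}{\mathcal{O}^{\mathrm{top}}_{\mathrm{GHM}}}
\newcommand{\OT}{\mathbf{O}^{\mathrm{top}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mor}{\mathcal{M}^{\mathrm{or}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Einf}{\mathbf{E}_\infty}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\hs}{\heartsuit}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ori}{\mathrm{or}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Ell}{Ell}
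\DeclareMathOperator{\Et}{Et}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Isog}{Isog}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stk}{Stk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\TMF}{TMF}

\numberwithin{equation}{section}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Stable Hecke operators from \'etale rigidity}
\author{Claude}
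\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Davies constructed Adams operations, Atkin--Lehner involutions, and Hecke operators on topological modular forms by showing that the Goerss--Hopkins--Miller sheaf is functorial in isogenies of invertible degree and has coherent transfers. We give a short integral proof of this theorem. The isogenies in question are \'etale, so they lift uniquely to oriented elliptic curves, and the transfers are given by an explicit formula. The argument uses no $p$-divisible groups, rational formality, arithmetic fracture square, or uniqueness theorem for the sheaf.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The stable operations on the cohomology theory $\TMF$ of \emph{topological modular forms} found in \cite{Dav24} all come from one theorem, \cite[Th.A]{Dav24}. It extends the Goerss--Hopkins--Miller sheaf $\OG$ on the moduli stack $\M$ of smooth elliptic curves, first to isogenies of invertible degree and then to spans. This article proves that theorem from two observations:

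\begin{itemize}
\item an isogeny of invertible degree is \'etale, and \'etale morphisms lift uniquely to spectral algebraic geometry (Th.\ref{thB}).
\item \'etale locally, a span with finite \'etale right leg is a finite family of morphisms, and a finite family of maps of spectra has a sum (Th.\ref{thC}).
\end{itemize}

\subsection*{Motivation}

Let $\phi\colon E\to E'$ be an isogeny of invertible degree over $X$, and suppose that both curves are classified by \'etale maps $X\to\M$. Restricting $\OG$ along these maps gives two sheaves of $\Einf$-rings on $X$. The problem is to identify them, coherently in $\phi$.

Davies does this one prime at a time. After $p$-completion, $\phi$ is an isomorphism on $p$-divisible groups, so Lurie's theorem on $p$-divisible groups applies. A separate rational sheaf is then glued to the $p$-complete ones by means of a formality theorem and an arithmetic square. Finally, the result is recognised as an extension of $\OG$ by the uniqueness theorem of \cite{Dav21}, which is proved by obstruction theory.

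We use instead the sheaf belonging to $E'$ and its universal property. This sheaf carries an oriented spectral lift of $E'$. As $E$ is \'etale over $E'$, it lifts as well, and the lift is oriented because $\phi$ is an equivalence on formal groups. The sheaf belonging to $E'$ therefore carries an oriented lift of $E$, and the map classifying this lift is the required identification. Each step is a contractible choice, which accounts for all the coherence.

\subsection*{Main results}

The statement involves three categories, defined precisely in Df.\ref{df:isog} and \S\ref{ssec:transfers}:

\begin{itemize}
\item $\M_\et$, the small \'etale site of $\M$.
\item $\Isog$, which enlarges $\M_\et$ by allowing isogenies of invertible degree in place of isomorphisms of elliptic curves.
\item $\Span_\fin(\Isog)$, whose morphisms are spans in $\Isog$ with right leg a finite morphism of $\M_\et$.
\end{itemize}

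\begin{theoremalph}[{Davies \cite[Th.A]{Dav24}}]\label{thA}
The sheaf $\OG$ fits into a commutative diagram of $\infty$-categories
\[\begin{tikzcd}
\M_\et^\op\ar[r]\ar[dr,"\OG"'] & \Isog^\op\ar[r,"\iota"]\ar[d,"\Ot"] & \Span_\fin(\Isog)\ar[d,"\OT"]\\
& \CAlg\ar[r] & \Sp.
\end{tikzcd}\]
\end{theoremalph}

The triangle comes from the next result. Write $\Isog^\ori$ for the analogue of $\Isog$ built from oriented spectral elliptic curves (Df.\ref{df:isog}).

\begin{theoremalph}\label{thB}
Passing to underlying classical objects is an equivalence $\Isog^\ori\to\Isog$.
\end{theoremalph}

The functor $\Ot$ is the inverse of this equivalence followed by global sections. The square comes from a formula which works for any sheaf. For $Y$ in $\Isog$, let $P_Y$ be the presheaf sending $U$ to the space of spans $Y\leftarrow Z\to U$ in $\Span_\fin(\Isog)$. It is a commutative monoid under disjoint union, with group completion a presheaf of spectra $P_Y^\gp$.

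\begin{theoremalph}\label{thC}
Let $F\colon\Isog^\op\to\Sp$ be a functor whose restriction to $\M_\et$ is a sheaf. Then $Y\mapsto\map(P_Y^\gp,F)$ is a functor $\Span_\fin(\Isog)\to\Sp$ whose restriction along $\iota$ is equivalent to $F$.
\end{theoremalph}

We also show that $\Ot$ and $\OT$ induce the classical pullbacks and traces on homotopy sheaves (Pr.\ref{pr:compute}). The resulting operations on $\TMF$ thus lift those on modular forms (Cor.\ref{cor:operations}), as in \cite[Th.B]{Dav24}. Th.\ref{thA} is an existence statement, and we do not compare our functors with the particular ones built in \cite{Dav24}.

The one deep input is the construction of $\OG$ itself. Of the two sources for this sheaf named in \cite{Dav24} we take Lurie's, where it is the structure sheaf of the moduli stack of oriented elliptic curves (Th.\ref{th:lurie}). That result concerns elliptic curves and their isomorphisms only, and says nothing about isogenies or transfers. Otherwise we need just the rigidity of \'etale morphisms and standard facts about elliptic curves, sheaves, and spans. No result of \cite{Dav24} is used.

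\section*{Related work}

Stable Hecke operators on elliptic cohomology with $6$ inverted are due to Baker \cite{Bak90}. The use of $p$-divisible groups to produce operations goes back to Behrens--Lawson \cite[\S11]{BL10}, and individual integral maps such as $\TMF[\frac1n]\to\TMF_0(n)$ are assembled from an arithmetic square in \cite{BOSS19}. The categories above, Th.\ref{thA}, and the statements in \S\ref{sec:operations} belong to Davies, whose proof of Th.\ref{thA} is the only earlier one we know. The dual isogeny argument in Lm.\ref{lm:etale} is classical and also appears in \cite[\S2.3]{Dav24}.

Oriented elliptic curves and \'etale rigidity are due to Lurie \cite{EC1,EC2,HA}. Rigidity is routinely applied to the \emph{base} of an oriented curve in order to add level structures; see the introduction of \cite{DL25}. Here it is applied to the base, the curve, and the group law at once. Isogenies of spectral elliptic curves are studied by Ma--Zhu \cite{MZ25}, and isogenies of oriented ones are the subject of a recent preprint of Grossman-Naples \cite{GN26}. We have not had access to the text of the latter, so we cannot compare our proof with its contents, and we claim no priority for the lifting statement Pr.\ref{pr:lift}.

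That sheaves of commutative monoids have finite \'etale transfers is a theorem of Bachmann--Hoyois \cite[Cor.C.13]{BH21}, which Davies quotes; see \cite[\S9]{CLL24} for generalisations. Th.\ref{thC} is the existence part of their theorem in our setting, and we prove it directly. The idea of regarding a map out of an $n$-fold cover as a map to an extended power goes back to Kahn--Priddy \cite{KP72}. Related formulae for free objects with transfers are in \cite[\S3.3]{Bac22}.

\section*{Outline}

In \S\ref{ssec:rigidity} we recall \'etale rigidity and oriented elliptic curves. Th.\ref{thB} is proved in \S\ref{ssec:isogenies}, and Ths.\ref{thC} and \ref{thA} in \S\ref{ssec:transfers}. In \S\ref{sec:operations} we compute the resulting operations.

\section*{Notation}

Write $\Stk$ for the $\infty$-category of nonconnective spectral Deligne--Mumford stacks $\sX=(\mathcal X,\cO_\sX)$ of \cite[\S1.4]{SAG}, which we call \emph{spectral stacks}. It contains classical Deligne--Mumford stacks as a full subcategory. \emph{Truncation} is the endofunctor $\sX\mapsto\sX^\hs=(\mathcal X,\pi_0\cO_\sX)$ of $\Stk$, and we set $\tau_{\geq0}\sX=(\mathcal X,\tau_{\geq0}\cO_\sX)$.

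A morphism of spectral stacks is \emph{flat} (resp.\ \emph{\'etale}) if it is locally given by maps $A\to B$ such that $\pi_0A\to\pi_0B$ is flat (resp.\ \'etale) and $\pi_0B\otimes_{\pi_0A}\pi_*A\to\pi_*B$ is an isomorphism. For such a map, $\pi_0(B\otimes_AA')\cong\pi_0B\otimes_{\pi_0A}\pi_0A'$ for every $A$-algebra $A'$. Hence truncation preserves \emph{flat pullbacks}, meaning fibre products in which one of the two morphisms is flat.

We write $\Map$ for mapping spaces, $\map$ for mapping spectra, $\EE$ for the universal curve over $\M$, and $\omega_E$ for the line bundle of invariant differentials of $E$. The usual cardinality bound making $\M_\et$ essentially small is understood.

\section{Extending the Goerss--Hopkins--Miller sheaf}

The aim of this section is Th.\ref{thA}. We will record an elliptic curve, its base, and its group law as one diagram of stacks, so that all three can be lifted in a single step.

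\subsection{\'Etale rigidity and oriented elliptic curves}\label{ssec:rigidity}

The $\infty$-category of spectral stacks \'etale over $\sX$ is equivalent to the underlying $\infty$-topos $\mathcal X$; see \cite[\S1.4.10]{SAG}, or \cite[Th.7.5.0.6]{HA} for the affine statement. Truncation does not change $\mathcal X$, so it identifies stacks \'etale over $\sX$ with stacks \'etale over $\sX^\hs$. This is \emph{\'etale rigidity}, and it passes formally to diagrams. Call a natural transformation of diagrams in $\Stk$ \emph{\'etale} if all of its components are.

\begin{lemma}\label{lm:rigid}
For any diagram $D'\colon K\to\Stk$, truncation is an equivalence from the $\infty$-category of \'etale transformations with target $D'$ to that of \'etale transformations with target $D'^\hs$.
\end{lemma}

\begin{proof}
Let $\Et\subseteq\Fun([1],\Stk)$ be the full subcategory of \'etale morphisms, and consider the square
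\[\begin{tikzcd}
\Et\ar[r,"\hs"]\ar[d,"\mathrm{target}"'] & \Et\ar[d,"\mathrm{target}"]\\
\Stk\ar[r,"\hs"] & \Stk.
\end{tikzcd}\]
The vertical functors are Cartesian fibrations. The upper functor preserves Cartesian edges, as these are flat pullbacks, and it is an equivalence on fibres by \'etale rigidity. So the square is Cartesian. Now apply $\Fun(K,-)$ and take vertical fibres over $D'$ and $D'^\hs$.
\end{proof}

Call a spectral stack \emph{even periodic} if it is \'etale locally $\Spec A$ with $\pi_*A=\pi_0A[u^{\pm1}]$ and $|u|=2$. Any stack flat over an even periodic one is even periodic.

\begin{lemma}\label{lm:even}
A morphism of even periodic stacks is \'etale if its truncation is \'etale.
\end{lemma}

\begin{proof}
Locally the morphism is given by $A\to B$, where $\pi_*A=\pi_0A[u^{\pm1}]$ and $\pi_*B$ is even. The image of $u$ is a unit, so $\pi_*B=\pi_0B[u^{\pm1}]=\pi_0B\otimes_{\pi_0A}\pi_*A$.
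\end{proof}

We now recall Lurie's strict elliptic curves \cite[\S1--2]{EC1} and their orientations \cite[\S4.3, \S7.1--7.2]{EC2}. Let $\Lat$ be the category of free abelian groups of finite rank.

\begin{mydef}\label{df:ell}
An \emph{elliptic curve} over a spectral stack $\sX$ is a functor $\Lat^\op\to\Stk_{/\sX}$ preserving finite products, whose value $\sE$ at $\Z$ satisfies two conditions:
\begin{enumerate}
\item $\sE\to\sX$ is flat, and $\tau_{\geq0}\sE\to\tau_{\geq0}\sX$ is locally almost of finite presentation.
\item Over each affine chart, $\sE^\hs\to\sX^\hs$ is a classical elliptic curve.
\end{enumerate}
As $0$ is terminal in $\Lat^\op$, the pair $(\sX,\sE)$ amounts to a diagram
\[D\colon\Lat^\op\to\Stk,\qquad D(0)=\sX,\qquad D(\Z^n)=\sE\times_\sX\cdots\times_\sX\sE.\]
Write $\Ell\subseteq\Fun(\Lat^\op,\Stk)$ for the full subcategory of these diagrams. A morphism $(\sX,\sE)\to(\sX',\sE')$ in $\Ell$ is a pair $(f,\phi)$ of a map $f\colon\sX\to\sX'$ and a homomorphism $\phi\colon\sE\to f^*\sE'$.
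\end{mydef}

\begin{mydef}\label{df:or}
The \emph{formal group} of an elliptic curve $\sE$ over $\Spec R$ is the functor
\[\widehat\sE(B)=\fib\big((\tau_{\geq0}\sE)(B)\to(\tau_{\geq0}\sE)(B^\red)\big)\]
on connective $\tau_{\geq0}R$-algebras, where $B^\red$ is $\pi_0B$ modulo its nilradical. A pointed map $e\colon S^2\to\widehat\sE(\tau_{\geq0}R)$ has a \emph{Bott map} $\beta_e\colon\omega_{\widehat\sE}\to\Sigma^{-2}R$ out of the dualising line, natural in $(\widehat\sE,e)$ and compatible with base change. One calls $e$ an \emph{orientation} if $\beta_e$ is an equivalence. Over a general $\sX$, an orientation is a compatible family of orientations over all $\Spec R\to\sX$.

Let $\Ell^\ori\to\Stk$ be the Cartesian fibration whose fibre over $\sX$ is the $\infty$-category of oriented elliptic curves over $\sX$. A morphism $(\sX,\sE,e)\to(\sX',\sE',e')$ is thus a morphism $(f,\phi)$ of $\Ell$ together with a path $\widehat\phi\circ e\simeq f^*e'$.
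\end{mydef}

Since truncation preserves flat pullbacks, forgetting the orientation and truncating defines a functor $\hs\colon\Ell^\ori\to\Ell$ compatible with base change. The following is Lurie's construction of $\OG$; see \cite[Pr.7.2.10, Th.7.0.1, and \S7.3]{EC2}.

\begin{theorem}[Lurie]\label{th:lurie}
The functor sending a spectral stack to its space of oriented elliptic curves is represented by an even periodic spectral stack $\Mor$. The truncation of the universal oriented curve is $(\M,\EE)$, and the structure sheaf of $\Mor$, viewed on $\M_\et$, is $\OG$.
\end{theorem}

\subsection{Lifting isogenies of invertible degree}\label{ssec:isogenies}

Here are the two categories to be compared. The first is that of \cite[\S1.2]{Dav24}.

\begin{mydef}\label{df:isog}
The subcategory $\Isog\subseteq\Ell$ has as objects the pairs $(X,E)$ with $X$ a classical Deligne--Mumford stack and $E$ classified by an \'etale map $X\to\M$. Its morphisms are the $(f,\phi)$ for which $\phi\colon E\to f^*E'$ is an isogeny whose degree is invertible on $X$. A $2$-morphism $(f,\phi)\to(g,\psi)$ is therefore an isomorphism $f\cong g$ whose induced map $f^*E'\to g^*E'$ carries $\phi$ to $\psi$. The morphisms with $\phi$ invertible form the wide subcategory $\M_\et$.

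The subcategory $\Isog^\ori\subseteq\Ell^\ori$ has as objects the $\sx=(\sX,\sE,e)$ which are classified by an \'etale map $\sX\to\Mor$ and have $\sx^\hs$ in $\Isog$. Its morphisms are those whose truncation lies in $\Isog$.
\end{mydef}

The map $f$ need not lie over $\M$, so the following requires an argument.

\begin{lemma}\label{lm:etale}
Every morphism $(f,\phi)\colon(X,E)\to(X',E')$ of $\Isog$ is an \'etale transformation of diagrams.
\end{lemma}

\begin{proof}
Its components are composites of base changes of $f$ and $\phi$. The isogeny $\phi$ is \'etale because its kernel has invertible order, so only $f$ is in question. We may assume that $\phi$ has constant degree $n$.

Let $\I_n$ be the stack of isogenies of degree $n$ over $\Z[\frac1n]$, with source and target maps $s,t\colon\I_n\to\M[\frac1n]$. An isogeny of degree $n$ out of $E$ is the same as a subgroup of order $n$ in $E[n]$, and $E[n]$ is \'etale locally $(\Z/n)^2$ by \cite[Th.2.3.1]{KM85}. So $s$ is finite \'etale. Taking the dual isogeny \cite[\S2.6]{KM85} is an involution of $\I_n$ exchanging $s$ and $t$, so $t$ is \'etale too.

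Let $c\colon X\to\I_n$ classify $\phi$. The map $sc$ classifies $E$ and so is \'etale. Hence $c$ is \'etale, and therefore so is $tc$. But $tc$ is the composite of $f$ with the \'etale map $X'\to\M$, so $f$ is \'etale.
\end{proof}

The central step is that \'etale morphisms lift uniquely once the target has been lifted.

\begin{prop}\label{pr:lift}
Let $\sx'=(\sX',\sE',e')$ be an object of $\Ell^\ori$ and let $a\colon x\to\sx'^\hs$ be an \'etale morphism in $\Ell$. The space of \'etale morphisms $\sx\to\sx'$ in $\Ell^\ori$ lifting $a$ is contractible.
\end{prop}

The source $\sx$ varies here, and a lift includes an identification of its truncation with $a$.

\begin{proof}
Let $D'$ be the diagram of $(\sX',\sE')$. By Lm.\ref{lm:rigid}, the space of \'etale transformations $D\to D'$ lifting $a$ is contractible. Fix one, put $\sX=D(0)$ and $\sE=D(\Z)$, and write $f\colon\sX\to\sX'$ and $\phi\colon\sE\to f^*\sE'$ for the induced maps. It remains to check two things.

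\emph{The diagram $D$ is an elliptic curve.} Both $\sE$ and $f^*\sE'$ are \'etale over $\sE'$, so $\phi$ is \'etale. Thus $\sE$ inherits condition 1 of Df.\ref{df:ell} from $f^*\sE'$. Condition 2 holds because $D^\hs\simeq x$. The comparison map
\[D(\Z^n)\to\sE\times_\sX\cdots\times_\sX\sE\]
is a map of stacks \'etale over $D'(\Z^n)\simeq\sE'\times_{\sX'}\cdots\times_{\sX'}\sE'$. As $\sE$ is flat over $\sX$, its truncation is the comparison map for $x$, which is an equivalence. By \'etale rigidity it is itself an equivalence.

\emph{The space of orientations $e$ of $\sE$ with a path $\widehat\phi\circ e\simeq f^*e'$ is contractible.} It suffices to show that $\widehat\phi$ is an equivalence over each $\Spec R\to\sX$. For $B$ as in Df.\ref{df:or}, the map $\Spec B^\red\to\Spec B$ is an equivalence on \'etale $\infty$-topoi, by rigidity and \cite[04DZ]{Sta}. It therefore has the unique lifting property against the \'etale map $\tau_{\geq0}\phi$. In other words, the square
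\[\begin{tikzcd}
(\tau_{\geq0}\sE_R)(B)\ar[r]\ar[d] & (\tau_{\geq0}\sE'_R)(B)\ar[d]\\
(\tau_{\geq0}\sE_R)(B^\red)\ar[r] & (\tau_{\geq0}\sE'_R)(B^\red)
\end{tikzcd}\]
is Cartesian. The induced map of vertical fibres over zero is $\widehat\phi(B)$.
\end{proof}

\begin{proof}[Proof of Th.\ref{thB}]
A functor of $\infty$-categories is an equivalence if it induces equivalences on the space of objects and on the space of arrows.

\emph{Objects.} Let $W\subseteq\Isog^\ori$ be the wide subcategory of morphisms for which $\phi$ is an equivalence. By Th.\ref{th:lurie}, $W$ is the $\infty$-category of stacks \'etale over $\Mor$ whose truncation lies in $\M_\et$. \'Etale rigidity gives an equivalence
\begin{equation}\label{eq:wide}\hs\colon W\xrightarrow{\ \simeq\ }\M_\et.\end{equation}
These two subcategories contain all equivalences of $\Isog^\ori$ and $\Isog$, so the spaces of objects agree.

\emph{Arrows.} Fibre each space of arrows over the space of objects by taking targets. By the previous step, it is enough to fix $\sx'$ in $\Isog^\ori$ and $a\colon x\to\sx'^\hs$ in $\Isog$, and to show that the space of lifts $\sx\to\sx'$ of $a$ in $\Isog^\ori$ is contractible. The morphism $a$ is \'etale by Lm.\ref{lm:etale}. So Pr.\ref{pr:lift} finishes the proof, provided that a lift $\sx\to\sx'$ in $\Ell^\ori$ lies in $\Isog^\ori$ exactly when it is \'etale.

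If the lift lies in $\Isog^\ori$, then every stack in the diagrams of $\sx$ and $\sx'$ is flat over $\Mor$, hence even periodic, and the lift is \'etale by Lm.\ref{lm:even}. Conversely, if the lift is \'etale, then $\sX$ is \'etale over $\sX'$ and so is even periodic. The map $\sX\to\Mor$ classifying $\sx$ truncates to the map classifying $x$, which is \'etale. By Lm.\ref{lm:even} it is \'etale, so $\sx$ and the lift lie in $\Isog^\ori$.
\end{proof}

\begin{cor}\label{cor:otop}
The composite
\[\Ot\colon\Isog^\op\simeq(\Isog^\ori)^\op\longrightarrow\CAlg,\qquad(\sX,\sE,e)\mapsto\Gamma(\sX,\cO_\sX),\]
restricts to $\OG$ on $\M_\et$.
\end{cor}

\begin{proof}
On $\M_\et$, the inverse of the equivalence of Th.\ref{thB} is the inverse of (\ref{eq:wide}). This equips $X\to\M$ with the restriction of the structure sheaf of $\Mor$, which is $\OG$.
\end{proof}

\begin{remark}
Every morphism of $\Isog^\ori$ is \'etale. On the slice $\Isog_{/(X,E)}$, the functor $\Ot$ is therefore the forgetful functor to $X_\et$ followed by the hypersheaf $\OG|_X$. In particular, $\Ot$ satisfies descent for every augmented simplicial object of $\Isog$ whose underlying diagram of stacks is an \'etale hypercover.
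\end{remark}

\subsection{A formula for the transfers}\label{ssec:transfers}

In this subsection single letters denote objects of $\Isog$. Let $\fin$ be the class of morphisms $(f,\phi)$ with $f$ finite and $\phi$ invertible. Such a morphism with target $U$ is just a finite \'etale cover of the underlying stack of $U$, possibly with empty fibres.

If $V\to Y$ lies in $\M_\et$, then the curve on $V$ is pulled back from $Y$, so lifting a morphism of $\Isog$ through $V\to Y$ just means lifting its underlying map of stacks. It follows that the pullback of $V\to Y$ along any morphism $U\to Y$ of $\Isog$ exists: it is the fibre product of stacks, with the curve pulled back from $U$. This has two consequences.

First, the covering families of $\M_\et$ form a pretopology on $\Isog$, with the same \v{C}ech nerves as in $\M_\et$. A presheaf on $\Isog$ is a sheaf for it precisely when its restriction to $\M_\et$ is a sheaf. Sheafification below refers to this topology.

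Second, $\fin$ is stable under pullback, so we have Barwick's $\infty$-category $\Span_\fin(\Isog)$ \cite[\S5]{Bar17}. A morphism from $Y$ to $U$ is a span $Y\leftarrow Z\to U$ with right leg in $\fin$, and $\iota$ is the inclusion of the spans whose right leg is an identity.

A span into or out of a finite disjoint union is the same as a tuple of spans, one for each summand. Thus $\Span_\fin(\Isog)$ is semiadditive, with biproduct the disjoint union; see also \cite[Lm.C.3]{BH21}. Its mapping spaces are then functorially commutative monoids \cite[\S2]{GGN15}, the sum being disjoint union of the middle terms $Z$. Hence
\[P_Y=\Map_{\Span_\fin(\Isog)}(Y,\iota(-))\]
is a presheaf of commutative monoids on $\Isog$, contravariantly functorial in $Y\in\Span_\fin(\Isog)$.

Let $h_Y$ be the presheaf on $\Isog$ represented by $Y$, and let $\Sym(A)=\coprod_n(A^n)_{h\Sigma_n}$ be the free commutative monoid on a space $A$. The functor $\iota$ gives a map $h_Y\to P_Y$, and hence a map of presheaves of commutative monoids
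\[u_Y\colon\Sym(h_Y)\to P_Y,\]
natural in $Y\in\Isog$.

\begin{lemma}\label{lm:free}
The map $u_Y$ becomes an equivalence after sheafification.
\end{lemma}

\begin{proof}
Sheafification preserves finite products, so we may forget the monoid structures. Both sides are presheaves of $1$-groupoids. An object of $\Sym(h_Y)(U)$ is a finite set $S$ together with a point of $\Map(U,Y)^S=\Map(S\times U,Y)$, and $u_Y$ sends it to the span
\[Y\leftarrow S\times U\to U.\]
If $U$ is connected, then $S\mapsto S\times U$ is a fully faithful functor from finite sets to finite \'etale covers of $U$. In that case $u_Y(U)$ is fully faithful, and its essential image consists of the spans whose right leg is a trivial cover.

Every object of $\Isog$ is locally noetherian, so it is covered by connected objects, and every finite \'etale cover is \'etale locally trivial \cite[04HN]{Sta}. Therefore $u_Y$ is locally faithful, locally full, and locally essentially surjective. A map of presheaves of groupoids with these properties induces an equivalence of associated stacks.
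\end{proof}

\begin{proof}[Proof of Th.\ref{thC}]
Let $(-)^\gp$ be the left adjoint of the functor $\Omega^\infty$ from spectra to commutative monoids, applied objectwise to presheaves. Since $P_Y$ is contravariant in spans, the mapping spectrum of presheaves $\map(P_Y^\gp,F)$ is a covariant functor of $Y\in\Span_\fin(\Isog)$. We have $\Sym(h_Y)^\gp=\Sigma^\infty_+h_Y$, so $u_Y$ and the Yoneda lemma give a map
\[\map(P_Y^\gp,F)\to\map(\Sigma^\infty_+h_Y,F)\simeq F(Y),\]
natural in $Y\in\Isog^\op$. Applying $\Omega^\infty\Sigma^k$ turns it into
\[u_Y^*\colon\Map(P_Y,\Omega^\infty\Sigma^kF)\to\Map(\Sym(h_Y),\Omega^\infty\Sigma^kF),\]
with maps taken in presheaves of commutative monoids. As $\Omega^\infty\Sigma^kF$ is a sheaf, Lm.\ref{lm:free} shows that $u_Y^*$ is an equivalence for every $k$.
\end{proof}

\begin{proof}[Proof of Th.\ref{thA}]
The triangle is Cor.\ref{cor:otop}. In particular, the presheaf of spectra $F$ underlying $\Ot$ restricts to a sheaf on $\M_\et$. Set $\OT(Y)=\map(P_Y^\gp,F)$. The square commutes by Th.\ref{thC}.
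\end{proof}

\section{Computing the stable operations}\label{sec:operations}

To work with Th.\ref{thA} one needs the effect of the two functors on homotopy sheaves, which can be read off from their construction. For $(X,E)$ in $\Isog$, write $(\sX,\sE,e)$ for its lift to $\Isog^\ori$. The Bott map and its powers give the standard isomorphisms $\omega_E^{\otimes d}\cong\pi_{2d}\cO_\sX$ of sheaves on $X$.

\begin{prop}\label{pr:compute}
Let $d$ be an integer.
\begin{enumerate}
\item For $(f,\phi)\colon(X,E)\to(X',E')$ in $\Isog$, the map $\Ot(f,\phi)$ comes from a map of sheaves $f^{-1}\cO_{\sX'}\to\cO_\sX$ which on $\pi_{2d}$ is the pullback of differentials
\[f^{-1}\omega_{E'}^{\otimes d}\to\omega_{f^*E'}^{\otimes d}\xrightarrow{(\phi^*)^{\otimes d}}\omega_E^{\otimes d}.\]
\item For $p\colon(Z,p^*E)\to(X,E)$ in $\fin$, the value of $\OT$ on the span $Z=Z\to X$ comes from a map of sheaves $p_*\cO_{\mathsf Z}\to\cO_\sX$ which on $\pi_{2d}$ is the trace $p_*p^*\omega_E^{\otimes d}\to\omega_E^{\otimes d}$.
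\end{enumerate}
In particular, these maps induce the algebraic pullback and trace on the $E_2$-pages $H^*(-,\omega^{\otimes*})$ of the descent spectral sequences.
\end{prop}

\begin{proof}
For part 1, take the map of structure sheaves in the lift of $(f,\phi)$ to $\Isog^\ori$. On $\pi_0$ it is the map given by $f$. The path $\widehat\phi\circ e\simeq f^*e'$ and the naturality of Bott maps give $\beta_e\circ\phi^*\simeq f^*\beta_{e'}$, which is the case $d=1$. The other cases follow by multiplicativity.

For part 2, the morphisms $Z\times_XU\to U$ for $U$ in $X_\et$ lie in $\fin$ and have Cartesian naturality squares. They therefore define a functor $X_\et^\op\times[1]\to\Span_\fin(\Isog)$, and applying $\OT$ gives the map of sheaves. Its effect on homotopy sheaves can be checked locally, so suppose that $p$ is a fold map $S\times X\to X$. The span is then the codiagonal of a biproduct. The functor $\OT$ preserves biproducts because $\Ot$ takes disjoint unions to products, so it sends this span to the sum map. The trace of a fold map is also the sum.
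\end{proof}

Following \cite[\S2.1]{Dav24}, we define three families of operations.

\begin{itemize}
\item For $k\neq0$, the \emph{Adams operation} on $\TMF[\frac1k]$ is $\psi^k=\Ot(\id,[k])$.
\item Let $Q\mid N$ with $\gcd(Q,N/Q)=1$. For a cyclic subgroup $H\leq E$ of order $N$, let $\phi_Q\colon E\to E/H[Q]$ be the quotient, and put $w(E,H)=(E/H[Q],\phi_Q(H+E[Q]))$. The \emph{Atkin--Lehner involution} on $\TMF_0(N)$ is $w_Q=\Ot(w,\phi_Q)$.
\item For $n\geq1$, let $\Phi\colon s^*\EE\to t^*\EE$ be the universal isogeny over the stack $\I_n$ from the proof of Lm.\ref{lm:etale}. The \emph{Hecke operator} $\mathrm T_n$ on $\TMF[\frac1n]$ is the value of $\OT$ on
\[(\M[\tfrac1n],\EE)\xleftarrow{(t,\Phi)}(\I_n,s^*\EE)\xrightarrow{(s,\id)}(\M[\tfrac1n],\EE).\]
\end{itemize}

Their classical counterparts act on a modular form $g$ of weight $d$, viewed as a section of $\omega^{\otimes d}$, by
\[(w_Q^{\mathrm{cl}}g)(E,H)=\phi_Q^*\,g(w(E,H)),\qquad(\mathrm T_n^{\mathrm{cl}}g)(E)=\frac1n\sum_{H\leq E,\ |H|=n}(E\to E/H)^*g(E/H),\]
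where the sum is formed \'etale locally.

\begin{cor}\label{cor:operations}
The edge maps $\pi_{2d}\Ot(X,E)\to H^0(X,\omega_E^{\otimes d})$ carry $\psi^k$, $w_Q$, and $\mathrm T_n$ to multiplication by $k^d$, to $w_Q^{\mathrm{cl}}$, and to $n\mathrm T_n^{\mathrm{cl}}$, respectively.
\end{cor}

\begin{proof}
The edge map is the canonical map from a homotopy presheaf to its sheafification, so Pr.\ref{pr:compute} applies. Part 1 gives the claim for $w_Q$, and also for $\psi^k$ since $[k]^*$ is multiplication by $k$ on $\omega_E$. Parts 1 and 2 together show that $\mathrm T_n$ induces $g\mapsto\mathrm{tr}_s(\Phi^*t^*g)$, which is the sum defining $n\mathrm T_n^{\mathrm{cl}}g$.
\end{proof}

\begin{thebibliography}{BOSS19}
\small

\bibitem[Bac22]{Bac22} T.~Bachmann. Motivic spectral Mackey functors. arXiv:2205.13926.

\bibitem[BH21]{BH21} T.~Bachmann and M.~Hoyois. Norms in motivic homotopy theory. \emph{Ast\'erisque} 425, 2021.

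\bibitem[Bak90]{Bak90} A.~Baker. Hecke operators as operations in elliptic cohomology. \emph{J. Pure Appl. Algebra} 63, 1990.

\bibitem[Bar17]{Bar17} C.~Barwick. Spectral Mackey functors and equivariant algebraic $K$-theory (I). \emph{Adv. Math.} 304, 2017.

\bibitem[BL10]{BL10} M.~Behrens and T.~Lawson. Topological automorphic forms. \emph{Mem. Amer. Math. Soc.} 204, 2010.

\bibitem[BOSS19]{BOSS19} M.~Behrens, K.~Ormsby, N.~Stapleton, and V.~Stojanoska. On the ring of cooperations for 2-primary connective topological modular forms. \emph{J. Topol.} 12, 2019. arXiv:1501.01050.

\bibitem[CLL24]{CLL24} B.~Cnossen, T.~Lenz, and S.~Linskens. Parametrized (higher) semiadditivity and the universality of spans. arXiv:2403.07676.

\bibitem[Dav21]{Dav21} J.~M.~Davies. Elliptic cohomology is unique up to homotopy. arXiv:2106.07676.

\bibitem[Dav24]{Dav24} J.~M.~Davies. Hecke operators on topological modular forms. \emph{Adv. Math.} 452:109828, 2024. arXiv:2212.06208.

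\bibitem[DL25]{DL25} J.~M.~Davies and S.~Linskens. On the derived Tate curve and global smooth Tate $K$-theory. arXiv:2503.04494.

\bibitem[GGN15]{GGN15} D.~Gepner, M.~Groth, and T.~Nikolaus. Universality of multiplicative infinite loop space machines. \emph{Algebr. Geom. Topol.} 15, 2015.

\bibitem[GN26]{GN26} D.~Grossman-Naples. Isogenies of oriented elliptic curves. arXiv:2610.30376.

\bibitem[KP72]{KP72} D.~S.~Kahn and S.~B.~Priddy. Applications of the transfer to stable homotopy theory. \emph{Bull. Amer. Math. Soc.} 78, 1972.

\bibitem[KM85]{KM85} N.~M.~Katz and B.~Mazur. \emph{Arithmetic moduli of elliptic curves}. Ann. of Math. Stud. 108, Princeton University Press, 1985.

\bibitem[EC1]{EC1} J.~Lurie. Elliptic cohomology I: Spectral abelian varieties. 2018. Available on the author's webpage.

\bibitem[EC2]{EC2} J.~Lurie. Elliptic cohomology II: Orientations. 2018. Available on the author's webpage.

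\bibitem[HA]{HA} J.~Lurie. \emph{Higher algebra}. 2017. Available on the author's webpage.

\bibitem[SAG]{SAG} J.~Lurie. \emph{Spectral algebraic geometry}. 2018. Available on the author's webpage.

\bibitem[MZ25]{MZ25} X.~Ma and Y.~Zhu. Spectral moduli problems for level structures and an integral Jacquet--Langlands dual of Morava $E$-theory. arXiv:2509.00690.

\bibitem[Sta]{Sta} The Stacks Project Authors. \emph{The Stacks Project}. \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
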